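\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xb}{\xi_{\mathrm{base}}}

\begin{document}

\title{Linear Programming Thresholds of Coupled, Tail-Biting\\ and Uncoupled LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bazzi, Ghazi and Urbanke conjectured that spatial coupling leaves the LP decoding threshold of a regular LDPC ensemble on the BSC unchanged. They proved one of two steps toward this. A tail-biting (graph cover) ensemble with $2L+1$ positions of size $M$ has the same threshold as its terminated version, provided that $M=o(L^{\nu})$ for a certain $\nu$ and that the error probability decays fast enough.

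We prove the full conjecture. For the uniform $(d_v,d_c)$ ensembles with $L\to\infty$, the coupled, tail-biting and uncoupled thresholds are equal if $L=o(M^{d_v-2})$, and otherwise the first two are zero. For time-invariant ensembles, equality holds for every subexponential $L\to\infty$.

We also find the optimal form of their theorem for arbitrary ensembles. No decay hypothesis is needed, and the right exponent is $\nu^*=1+\ln(d_c-1)/\ln(d_v-1)$. For $(3,6)$ codes this replaces $0.53$ by $3.32$. The largest possible gap between the two thresholds has order $\min\{1,\lim M^{1/\nu^*}/L\}$, so the theorem is false beyond this exponent.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Linear programming decoding}
Let $G=(V,\cC,E)$ be a Tanner graph with $n=|V|$ variable nodes. The Linear Programming (LP) decoder of \cite{FWK} minimizes $\ip{\gamma}{x}$ over the fundamental polytope of $G$, where $\gamma$ is the vector of log-likelihood ratios. On the Binary Symmetric Channel with crossover probability $\epsilon$ (the $\epsilon$-BSC), we may suppose that the zero word was sent. After scaling, the $\gamma_v$ are independent and equal $-1$ with probability $\epsilon$ and $+1$ otherwise. Ties count as errors.

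The outcome depends only on the cone spanned by the polytope. This \emph{fundamental cone} is
\[
K=\Big\{x\in\mathbb{R}_{\ge0}^V:\ x_v\le\sum_{u\in N(c)\setminus\{v\}}x_u\ \text{ for all }(v,c)\in E\Big\},
\]
and its elements are called pseudocodewords. The decoder fails if and only if some nonzero $x\in K$ has $\ip{\gamma}{x}\le0$; see \cite{KV03} and \cite[Appendix A.1]{BGU}.

\subsection{Spatially coupled codes}
A spatially coupled code \cite{JZ} places its nodes along a chain of positions and joins only nearby positions. The checks at the ends of the chain have low degree. Belief propagation decodes the ends first and then works inward, which raises its threshold to that of optimal decoding on the erasure channel \cite{KRU11} and lets it approach capacity on general symmetric channels \cite{KRU13}. Closing the chain into a ring removes the ends. The resulting regular code is called a tail-biting or \emph{graph cover} code.

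\subsection{The conjecture}
Simulations reported by Bazzi, Ghazi and Urbanke \cite{BGU} showed no such gain under LP decoding. They conjectured that the LP threshold $\xi_{SC}$ of the coupled ensemble equals the threshold $\xb$ of the uncoupled one. They proposed to pass through the graph cover threshold $\xi_{GC}$ in two steps:
\begin{enumerate}
\item $\xi_{SC}=\xi_{GC}$.
\item $\xi_{GC}=\xb$.
\end{enumerate}
Their main theorem gives the first step for any ensemble with $2L+1$ positions of $M$ variables each, under two hypotheses. The error probability of the coupled ensemble must be $o(1/L^2)$ below its threshold, and $M=o(L^\nu)$. Their proof gives
\[
\nu=\frac{\ln(d_c-1)}{\ln\big(d_v((d_v-1)^{d_v}-1)/(d_v-2)\big)},
\]
which is about $0.53$ for $(d_v,d_c)=(3,6)$. The second step was left open. The methods of \cite{BGU} were later applied to redundant checks \cite{BA} and extended to other channels \cite{BAF}. We know of no later work that weakens the two hypotheses or proves the second step.

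\subsection{Contributions}
\begin{enumerate}
\item We prove the first step for all ensembles with $M=o(L^{\nu^*})$, where $\nu^*=1+\frac{\ln(d_c-1)}{\ln(d_v-1)}$, without the decay hypothesis. It follows from an inequality that holds at every block length (Theorem \ref{th:general}).
\item We show that $\nu^*$ is optimal, and that our bound on $\xi_{SC}-\xi_{GC}$ is tight up to a constant factor (Theorem \ref{th:tight}).
\item We prove both steps for the standard random ensembles, with no upper bound on $M$. For the uniform ensemble we find the exact range of $L$ in which the conjecture holds. For fixed $L$, the gain from coupling is at most $L^{-1+o(1)}$ (Theorem \ref{th:conj}).
\end{enumerate}
We do not determine the true order of the gain for fixed $L$.

Several ingredients come from earlier work. Trading noise for slack and averaging over the place of the cut are ideas of \cite{BGU}. Our repair step is built from the canonical completion of \cite{KV03}. That expansion spreads out the mass of a pseudocodeword was shown in \cite{BA}, following \cite{FMSSW}, for expansion above $2d_v/3$. Local methods for sparse linear programs appear in \cite{Gam,KMW}. The construction for Theorem \ref{th:tight} uses a switching argument in the manner of \cite{ES} and the local tree analysis of \cite{KV06,ADS}.

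\subsection{Outline}
Section \ref{s:main} states the results and Section \ref{s:margin} collects basic facts. Section \ref{s:repair} bounds the cost of turning a nonnegative vector into a pseudocodeword. Section \ref{s:cut} uses this bound to cut a pseudocodeword open, and proves Theorem \ref{th:general}. Sections \ref{s:spread} and \ref{s:local} develop two tools for random ensembles, which Section \ref{s:conj} combines to prove the conjecture. The appendix contains the proof of Theorem \ref{th:tight} and the random graph estimates.

\subsection{Notation and terminology}
We fix an odd $d_v\ge3$ and $d_c=kd_v$ with $k\ge2$ an integer, and put
\[
\hat d_v=\frac{d_v-1}{2},\qquad b=(d_v-1)(d_c-1),\qquad \beta=\frac{\ln(d_v-1)}{\ln b},\qquad \nu^*=\frac1\beta,\qquad p^*=\frac1{1-\beta}.
\]
Thus $d_v-1=b^\beta$ and $d_c-1=b^{1-\beta}$. ``Regular'' means $(d_v,d_c)$-regular, and $N(\cdot)$ denotes the set of neighbors. For a vector $x$ indexed by variables or by checks, we write
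\[
x(S)=\sum_{j\in S}x_j,\qquad |x|=\sum_j|x_j|,\qquad \|x\|_q=\Big(\frac1n\sum_j|x_j|^q\Big)^{1/q}.
\]
Let $t_+=\max(t,0)$. Define the $E\times V$ matrix $A$ by $(Ax)_{v,c}=x(N(c))-2x_v$, so that $K=\{x\ge0:Ax\ge0\}$. The \emph{defect} of $x\ge0$ at a check $c$ is
\[
a_c(x)=\max_{v\in N(c)}\big(-(Ax)_{v,c}\big)_+ .
\]
It is convex in $x$ and at most $\max_{v\in N(c)}x_v$. Constants may always depend on $d_v$ and $d_c$, and never depend on $L$, $M$ or $n$. We write w.h.p.\ for ``with probability tending to $1$''.

\section{Main results}\label{s:main}
Let $L\ge d_v$, let $\ell=2L+1$, and let $M$ be a multiple of $k$. The next two definitions are equivalent to Definitions 2.2 and 2.3 of \cite{BGU}.

\begin{definition}(Graph cover code)\\
At each position $i\in\Z_\ell$ there are variables $V_i=\{i\}\times[M]$ and checks $\{i\}\times[M/k]$. For each $i$ and each integer $o$ with $|o|\le\hat d_v$, choose a $k$-to-one map $\pi_{i,o}:[M]\to[M/k]$. Join each variable $(i,u)$ to the check $(i+o,\pi_{i,o}(u))$, and call $(i,o)$ the type of this edge.
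\end{definition}

\begin{definition}(Derived spatially coupled codes)\\
For a graph cover code $\zeta$ and $i\in\Z_\ell$, the spatially coupled code $\zeta_i'$ is obtained by deleting the window $W_i=V_i\cup\dots\cup V_{i+d_v-2}$.
\end{definition}

\begin{definition}(Ensembles and thresholds)\\
A graph cover ensemble is any probability distribution on graph cover codes with given $L$ and $M$. Its coupled ensemble is the law of $\zeta_i'$ for an independent uniform $i$. Their LP error probabilities on the $\epsilon$-BSC are $P_{GC}(\epsilon)$ and $P_{SC}(\epsilon)$. For a sequence of ensembles, $\xi_{GC}=\sup\{\epsilon\in[0,1]:P_{GC}(\epsilon)\to0\}$, and $\xi_{SC}$ is defined likewise.
\end{definition}

\begin{theorem}\label{th:general}(Arbitrary ensembles)\\
There is a constant $C_0$ such that, for every graph cover ensemble, every $\delta\ge C_0M^\beta/L$ and every $\epsilon\in[0,1-\delta]$,
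\begin{equation}\label{e:finite}
P_{SC}(\epsilon)\le P_{GC}(\epsilon)\le\frac4\delta\,P_{SC}(\epsilon+\delta).
\end{equation}
Hence $0\le\xi_{SC}-\xi_{GC}\le C_0\limsup M^\beta/L$. In particular, $\xi_{SC}=\xi_{GC}$ whenever $M=o(L^{\nu^*})$.
\end{theorem}

\begin{theorem}\label{th:tight}(Tightness of Theorem \ref{th:general})\\
There is a constant $c_0>0$ with the following property. For every sequence of parameters with $L\to\infty$ and $\sigma=\liminf M^\beta/L>0$, some sequence of graph cover codes has
\[
\xi_{SC}-\xi_{GC}\ge c_0\min(1,\sigma).
\]
If $\sigma=\infty$, some sequence has $\xi_{GC}=0<\xi_{SC}$.
\end{theorem}

The conjecture concerns the following random codes.

\begin{definition}(Base, uniform and time-invariant ensembles)\\
The base ensemble is uniform on the simple regular Tanner graphs with $n$ variables, and $\xb$ is its LP threshold as $n\to\infty$ through multiples of $k$. In the uniform graph cover ensemble, all maps $\pi_{i,o}$ are independent and uniform. In the time-invariant ensemble, $\pi_{i,o}=\pi_o$ for all $i$, where the $d_v$ maps $\pi_o$ are independent and uniform.

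A \emph{standard sequence} has $M\to\infty$ and consists either of uniform ensembles with $L=o(M^{d_v-2})$, or of time-invariant ensembles with $\log L=o(M)$.
\end{definition}

\begin{theorem}\label{th:conj}(The conjecture: $\xi_{SC}=\xi_{GC}=\xb$)
\begin{enumerate}
\item Every standard sequence has $\xi_{GC}=\xb>0$. If $L\to\infty$, then also $\xi_{SC}=\xb$.
\item For each $\theta\in(0,1)$ there is a constant $C_\theta$ such that every standard sequence with fixed $L$ has $\xb\le\xi_{SC}\le\xb+C_\theta L^{-\theta}$.
\item If $L/M^{d_v-2}$ does not tend to $0$, the uniform ensembles have $\xi_{SC}=\xi_{GC}=0$. If $(\log L)/M$ is unbounded, this holds for all ensembles.
\end{enumerate}
\end{theorem}

So the uniform ensembles satisfy $\xi_{SC}=\xi_{GC}$ whenever $L\to\infty$, whatever $M$ is. For the uniform $(3,6)$ ensemble, the thresholds are positive exactly when $L=o(M)$. This range is disjoint from the range $M=o(L^{\nu})$ of \cite{BGU}.

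\section{The fundamental cone and the LP margin}\label{s:margin}
Four facts follow directly from the inequalities that define $K$.
\begin{enumerate}
\item[(K1)] If $x\in K$ and $B\ge0$, then the coordinatewise minimum $\min(x,B)$ is in $K$.
\item[(K2)] If $x,z\ge0$ and $(Az)_{v,c}\ge a_c(x)$ on every edge, then $x+z\in K$.
\item[(K3)] In a graph cover code, the indicator of each $V_i$ is in $K$, because $k\ge2$.
\item[(K4)] The pseudocodewords of $\zeta_i'$ are those of $\zeta$ that vanish on $W_i$.
\end{enumerate}
Define the \emph{margin} $m(\gamma)=\min\{\ip{\gamma}{x}:x\in K,\ |x|=1\}$. Decoding fails exactly when $m\le0$, and adding errors cannot increase $m$. The next lemma is a primal form of the LP excess theorem \cite[Theorem 8.1]{BGU}.

\begin{lemma}\label{l:noise}(Crossover probability and margin)\\
For every regular Tanner graph, $t\ge0$, $\delta>0$ and $\epsilon\in[0,1-2\delta]$,
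\[
\Pr\nolimits_{\epsilon+2\delta}[m\le t-\delta]\ \ge\ \delta\,\Pr\nolimits_\epsilon[m\le t].
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:noise}]
Draw $\gamma$ from the $\epsilon$-BSC. Obtain $\gamma'$ by changing each $+1$ to $-1$ independently with probability $2\delta$. Then $\gamma'$ comes from a BSC with parameter at most $\epsilon+2\delta$.

Fix $\gamma$ with $m(\gamma)\le t$, and fix a minimizer $x$. Its mass on $\{\gamma_v=1\}$ is at most $(1+t)/2$. So its mass $s$ on $\{\gamma'_v=1\}$ has mean at most $(1-2\delta)(1+t)/2$. By Markov's inequality, $s\le(1-\delta)(1+t)/2$ with probability at least $1-\frac{1-2\delta}{1-\delta}\ge\delta$. In that case $\ip{\gamma'}{x}=2s-1\le t-\delta$.
\end{proof}

\section{Repairing violated check constraints}\label{s:repair}
By (K2), defects can be removed by adding a vector with enough slack. This section bounds the mass of such a vector. For $a\in\mathbb{R}_{\ge0}^{\cC}$, let
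\[
I(a)=\int_0^\infty|\{c:a_c>s\}|^{1-\beta}\,ds .
\]
H\"older's inequality on $[0,\max a]$ gives the first bound below. The estimate $|\{c:a_c>s\}|\le n\min(1,\|a\|_q^q/s^q)$ gives the second:
\begin{equation}\label{e:I}
I(a)\le(\max a)^\beta|a|^{1-\beta},\qquad\quad I(a)=O_q\big(n^{1-\beta}\|a\|_q\big)\quad\text{for }q>p^*.
\end{equation}

\begin{theorem}\label{th:repair}(Cost of a repair)\\
Let $G$ be regular and $a\in\mathbb{R}_{\ge0}^{\cC}$. Assume one of the following.
\begin{enumerate}
\item[(a)] $U=V$ and $T=\infty$.
\item[(b)] $G$ is a graph cover code, $T\ge0$ is an integer, and $U$ is a union of sets $V_i$ that contains every variable within graph distance $2T+1$ of a check with $a_c>0$.
\end{enumerate}
Then there is $z\ge0$, supported on $U$, with $(Az)_{v,c}\ge a_c$ on every edge and
\[
|z|\le d_vd_c\,|U|^\beta I(a)+|U|(d_c-1)^{-T}\max a .
\]
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{th:repair}]
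Since $a=\int_0^{\max a}\one[a>s]\,ds$, it suffices to treat the indicator of a nonempty set $\cA$ of checks and then integrate. Write the distance from a variable $v$ to $\cA$ as $2t(v)+1$, allowing $t(v)=\infty$. Set
\[
z_v=(d_c-1)^{-\min(t(v),T)}\quad\text{for }v\in U,\qquad z_v=0\quad\text{for }v\notin U.
\]
The values of $t$ on the neighbors of a check $c$ differ by at most $1$. If $N(c)\subseteq U$, the values of $z$ on $N(c)$ are therefore within a factor $d_c-1$ of one another, and the constraints at $c$ hold. If some neighbor of $c$ is outside $U$, then all neighbors have $t\ge T$. The nonzero values on $N(c)$ are then equal, and their number is a multiple of $k\ge2$, so the constraints hold again. If $c\in\cA$, all values on $N(c)$ are $1$, and $(Az)_{v,c}=d_c-2\ge1$.

At most $d_c|\cA|b^j$ variables have $t(v)=j$, and counting edges gives $|\cA|\le|U|$. With $J=\lceil\log_b(|U|/|\cA|)\rceil$ we obtain
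\[
\sum_{v\in U}(d_c-1)^{-t(v)}\le d_c|\cA|\sum_{j<J}(d_v-1)^j+|U|(d_c-1)^{-J}\le d_vd_c|U|^\beta|\cA|^{1-\beta}.
\]
Replacing $t(v)$ by $\min(t(v),T)$ adds at most $|U|(d_c-1)^{-T}$.
\end{proof}

By duality, the theorem limits the heavy edges of a dual witness. The following tail bound extends the bound $O(n^\beta)$ on a single edge in \cite[Theorem 5.1]{BGU}.

\begin{corollary}\label{c:tail}(Total weight of the heavy edges)\\
Let $G$ be regular and let $\lambda\in\mathbb{R}_{\ge0}^E$ satisfy $A^{\top}\lambda\le\one$. For every $B>0$,
\[
\sum_{e:\lambda_e>B}\lambda_e\le(d_vd_c)^{\nu^*}B^{1-\nu^*}n .
\]
\end{corollary}

\begin{proof}[\bf Proof of Corollary \ref{c:tail}]
Call the sum $\Sigma$. The edges in it touch a set $\cA$ of at most $\Sigma/B$ checks. Apply Theorem \ref{th:repair}(a) to the indicator of $\cA$. Then $\Sigma\le\ip{\lambda}{Az}\le|z|\le d_vd_c\,n^\beta(\Sigma/B)^{1-\beta}$, which rearranges to the claim.
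\end{proof}

\section{Cutting a pseudocodeword of a graph cover code}\label{s:cut}
To make a pseudocodeword vanish on a window, we lower it to zero in about $M^\beta$ small steps and repair the defects. The steps are placed where the pseudocodeword has little mass.

\begin{theorem}\label{th:cut}(Average cost of a cut)\\
There is a constant $C_1$ such that, for every graph cover code and every $x\in K$, there are pseudocodewords $x^{(i)}$ vanishing on $W_i$ with
\[
\sum_{i\in\Z_\ell}|x^{(i)}-x|\le C_1M^\beta|x| .
\]
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{th:cut}]
Let $R=\max(d_v,\lceil M^\beta\rceil)$. Fix $i$, and let $\rho(v)$ be the distance in the cycle $\Z_\ell$ from $i$ to the position of $v$. Put $\mu=x(\{\rho\le5R\})$. The sum of these masses over all $i$ is at most $(10R+1)|x|$. So it is enough to achieve $|x^{(i)}-x|=O(\mu)$.

For $2R<j\le4R$, let $\mu_j=x(\{|\rho-j|<d_v\})$. These $2R$ numbers sum to at most $2d_v\mu$. Hence there is a set $J$ of $R$ indices with $\mu_j\le2d_v\mu/R$. Define
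\[
y^j=x\cdot\one[\rho\ge j],\qquad y=\frac1R\sum_{j\in J}y^j .
\]
Then $y$ vanishes on $W_i$, and $|y-x|\le\mu$.

Say that a check \emph{straddles} $j$ if it has a neighbor with $\rho<j$ and a neighbor with $\rho\ge j$. Only such checks can have $a_c(y^j)>0$. On the neighbors of a check, $\rho$ varies by at most $d_v-1$. So a check straddles fewer than $d_v$ indices, and the neighbors of a check that straddles $j$ all have $|\rho-j|<d_v$. It follows that $\max a(y^j)\le\mu_j$ and $|a(y^j)|\le d_v\mu_j$. By convexity,
\[
\max a(y)\le\frac{2d_v^2\mu}{R^2},\qquad |a(y)|\le\frac{2d_v^2\mu}{R}.
\]
Now \eqref{e:I} gives $I(a(y))\le2d_v^2\mu R^{-1-\beta}$.

Take $T=\lfloor R/d_v\rfloor-1$ and $U=\{R\le\rho\le5R\}$, so that $|U|\le10RM$. A variable within distance $2T+1$ of a check that straddles $j\in J$ has $|\rho-j|\le(T+1)(d_v-1)\le R$, and so lies in $U$. Theorem \ref{th:repair}(b) yields $z$, supported on $U$, with $y+z\in K$ and
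\[
|z|=O\Big(\frac{\mu M^\beta}{R}\Big)+O\Big(\frac{\mu M(d_c-1)^{-T}}{R}\Big)=O(\mu).
\]
The last step uses $M\le R^{\nu^*}$. Since $U$ is disjoint from $W_i$, we can take $x^{(i)}=y+z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:general}]
The first inequality in \eqref{e:finite} follows from (K4). For the second, let $C_0=2C_1$. Suppose that $m(\gamma)\le-\delta/2$ on $\zeta$, and apply Theorem \ref{th:cut} to a minimizer $x$. At most $2C_1M^\beta/\delta\le L$ indices have $|x^{(i)}-x|\ge\delta/2$. Every other index has $\ip{\gamma}{x^{(i)}}<0$. So more than half of the codes $\zeta'_i$ fail. Lemma \ref{l:noise}, averaged over $\zeta$, now gives
\[
P_{SC}(\epsilon+\delta)\ge\tfrac12\Pr\nolimits_{\epsilon+\delta}[m\le-\delta/2]\ge\tfrac\delta4P_{GC}(\epsilon).
\]
For the thresholds, apply \eqref{e:finite} with any fixed $\delta>C_0\limsup M^\beta/L$.
\end{proof}

\section{Mass of a pseudocodeword on a small set}\label{s:spread}
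We turn to the random ensembles. Their pseudocodewords cannot concentrate on few variables.

\begin{theorem}\label{th:spread}(Pseudocodewords are spread out)
\begin{enumerate}
\item For each $p\in(1,p^*)$ there is $C_p\ge1$ such that, w.h.p.\ in the base ensemble, every $x\in K$ with $|x|=n$ has $\sum_vx_v^p\le C_pn$.
\item For each $\omega>0$ there is $\alpha(\omega)>0$ such that, w.h.p.\ in a standard sequence, $x(S)\le\omega|x|$ for every $x\in K$ and every $S\subseteq V$ with $\max_i|S\cap V_i|\le\alpha(\omega)M$.
\end{enumerate}
\end{theorem}

Two lemmas lead to the proof. The number of \emph{collisions} of $S\subseteq V$ is $\col(S)=d_v|S|-|N(S)|$. We regard a base code as having a single position, with $M=n$.

\begin{lemma}\label{l:random}(Structure of the random graphs)
\begin{enumerate}
\item[(T)] Fix $t$. In the base ensemble and in a standard sequence, w.h.p.\ every position has at most $\sqrt M$ variables whose ball of radius $t$ is not a tree.
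\item[(E1)] For each $\kappa>1$ there is $\alpha>0$ such that, w.h.p.\ in the base ensemble, $\col(S)\le\kappa|S|$ whenever $|S|\le\alpha n$.
\item[(E2)] Let $\kappa_0=d_v/2-1/6$. For each $R$ there is $\alpha_R>0$ such that, w.h.p.\ in a standard sequence, $\col(S)\le\kappa_0|S|$ whenever $S$ lies in at most $R$ consecutive positions and $|S|\le\alpha_RM$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:random}]
The estimates are given in Appendix \ref{a:random}.
\end{proof}

\begin{lemma}\label{l:growth}(Growth of mass)\\
Let $G$ be regular, $S\subseteq V$, $S^+=N(N(S))$ and $\kappa\ge1$. Suppose that $\col(S')\le\kappa|S'|$ for all $S'\subseteq S^+$. Then every $x\in K$ satisfies $x(S^+)\ge\frac{d_v-1}{2\kappa-1}\,x(S)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:growth}]
For $S'\subseteq S^+$ we have $\sum_{c\in N(S)}(|N(c)\cap S'|-1)_+\le\col(S')\le\kappa|S'|$. Take $S'=\{v\in S^+:x_v>s\}$ and integrate over $s\ge0$:
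\[
\sum_{c\in N(S)}\Big(x(N(c))-\max_{v\in N(c)}x_v\Big)\le\kappa\,x(S^+).
\]
Since $x\in K$, each summand is at least $x(N(c))/2$. A variable of $S$ has $d_v$ neighbors in $N(S)$, and any other variable of $S^+$ has at least one. So the left side is at least $\frac12\big(x(S^+)+(d_v-1)x(S)\big)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:spread}]
Applying the map $S\mapsto S^+$ a total of $t$ times multiplies $|S|$ by at most $1+d_v(d_c-1)\sum_{j<t}b^j\le3b^t$.

For part 1, choose $\kappa>1$ so that $\beta'=\log_b\frac{d_v-1}{2\kappa-1}$ satisfies $1/(1-\beta')>p$. Take $\alpha$ from (E1). If $0<3|S|\le\alpha n$, we may apply Lemma \ref{l:growth} $\lfloor\log_b\frac{\alpha n}{3|S|}\rfloor$ times. This gives $x(S)\le C(|S|/n)^{\beta'}|x|$, where $C$ depends on $p$. After enlarging $C$, this holds for all $S$. For $|x|=n$ and $S=\{v:x_v>s\}$, it yields $|S|/n\le(C/s)^{1/(1-\beta')}$. Integrating this tail bound proves part 1.

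For part 2, let $g=\frac{d_v-1}{2\kappa_0-1}>1$. Choose $t$ so that $R=2t(d_v-1)+1$ satisfies $Rg^{-t}\le\omega$, and set $\alpha(\omega)=\alpha_R/(3b^t)$. By (E2) and Lemma \ref{l:growth}, $x(S\cap V_i)$ is at most $g^{-t}$ times the mass of $x$ on the positions within $t(d_v-1)$ of $i$. Summing over $i$ gives $x(S)\le Rg^{-t}|x|$.
\end{proof}

\section{Transferring solutions by local rules}\label{s:local}
A \emph{local rule} assigns numbers to the variables or edges of every regular Tanner graph labeled by $\gamma$. Each number depends only on the labeled ball of some fixed radius around its location, and the assignment commutes with isomorphisms of these balls.

Let $\varphi$ be a local rule on variables, and fix $\epsilon$. The expectation of $\varphi_v$ over the noise is the same at all $v$ whose ball is a tree. We call it the \emph{tree mean} $\bar\varphi$.

\begin{lemma}\label{l:mean}(Averages of a local rule)\\
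In the base ensemble and in a standard sequence, $\max_i\big|\frac1M\sum_{v\in V_i}\varphi_v-\bar\varphi\big|\to0$ in probability.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:mean}]
The rule takes finitely many values. Fix a graph that satisfies (T). The expected average over $V_i$ is $\bar\varphi+O(M^{-1/2})$. This average depends on $O(M)$ noise bits, and each bit changes it by $O(1/M)$. By the bounded differences inequality, a fixed deviation has probability $e^{-\Omega(M)}$. There are only $e^{o(M)}$ positions.
\end{proof}

We use local rules for two convex objectives. Their parameters $B,\Lambda,\tau,\delta>0$ and $q>1$ are constants. For $x\in[0,B]^V$, let
\begin{equation}\label{e:primal}
F_1(x)=\sum_{v\in V}\Big(\gamma_vx_v+\tau x_v^q+\Lambda\sum_{c\in N(v)}\big(-(Ax)_{v,c}\big)_+\Big).
\end{equation}
For $\lambda\in[0,B]^E$, define the \emph{residual} $r_v=\big((A^\top\lambda)_v-\gamma_v+\delta\big)_+$ and let
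\begin{equation}\label{e:dual}
F_2(\lambda)=\sum_{v\in V}\big(r_v+\Lambda(r_v-2)_+\big).
\end{equation}

\begin{lemma}\label{l:local}(Local rules are nearly optimal)\\
Let $F$ be $F_1$ or $F_2$, and let $\eta>0$. There is a local rule whose output $u$ lies in the domain of $F$ and satisfies $F(u)\le\min F+\eta n$, for every regular Tanner graph and every $\gamma\in\{\pm1\}^V$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:local}]
We run the projected subgradient method. The function $F$ is a sum of convex functions of single linear forms, each supported near one variable. Taking right derivatives of these functions gives a subgradient $g(u)$. It is computed locally from $u$ and $\gamma$, and its coordinates are bounded by a constant $C$.

Set $u_0=0$, and obtain $u_{j+1}$ by clipping each coordinate of $u_j-hg(u_j)$ to $[0,B]$. Let $u^*$ be a minimizer, and let $\Delta_j$ be the squared Euclidean distance from $u_j$ to $u^*$. There are at most $d_vn$ coordinates, so
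\[
\Delta_0\le B^2d_vn,\qquad \Delta_{j+1}\le\Delta_j-2h\big(F(u_j)-F(u^*)\big)+h^2C^2d_vn .
\]
Take $h=t^{-1/2}$ and sum over $j<t$. By convexity, $u=\frac1t\sum_{j<t}u_j$ satisfies $F(u)-F(u^*)\le(B^2+C^2)d_vn/(2\sqrt t)$. For a large constant $t$, this is the required rule.
\end{proof}

\section{$\xi_{SC}=\xi_{GC}=\xb$}\label{s:conj}
We now prove Theorem \ref{th:conj}. Below $\xb$ we carry a dual witness from the base ensemble to the ring. Above $\xb$ we carry over a pseudocodeword of negative cost.

\begin{lemma}\label{l:lower}
Every standard sequence has $\xi_{GC}\ge\xb$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:lower}]
Let $\epsilon<\xb$, and choose $\delta>0$ with $\epsilon+2\delta<\xb$. Using the function $\alpha(\cdot)$ of Theorem \ref{th:spread}, choose constants $\eta,B,B',\Lambda$ in this order so that
\[
\frac{12\eta}{\delta}\le\alpha\Big(\frac{\delta}{12}\Big),\qquad (d_vd_c)^{\nu^*}B^{1-\nu^*}\le\eta,\qquad B'=d_vd_cB+2,\qquad \frac{3\eta}{\Lambda}\le\alpha\Big(\frac{\delta}{4B'}\Big).
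\]

\emph{Step 1: w.h.p.\ $\min F_2\le\eta n$ in the base ensemble.} By Lemma \ref{l:noise} with $t=\delta$, w.h.p.\ $m>\delta$ on the $\epsilon$-BSC. Then $\ip{\gamma-\delta\one}{x}\ge0$ on $K$. Farkas' lemma gives $\lambda\ge0$ with $A^\top\lambda\le\gamma-\delta\one$, that is, with residual zero.

Lowering $\lambda_{u,c}$ by $s$ raises $(A^\top\lambda)_u$ by $s$, and lowers $(A^\top\lambda)_v$ by $s$ at the other neighbors $v$ of $c$. Replace all entries larger than $B$ by zero. By Corollary \ref{c:tail}, the new vector lies in the compact set $\{\lambda\in[0,B]^E:|r|\le\eta n\}$.

Take a point of this set that minimizes $|\lambda|$. We claim that it has $r\le2$. If $r_v>2$, then $(A^\top\lambda)_v>0$, so $\lambda_{u,c}>0$ for some $c\in N(v)$ and $u\ne v$. Lower this entry by a small $s$. Then $r_v$ falls by $s$, $r_u$ rises by at most $s$, and no other residual rises. This contradicts minimality. Hence $F_2(\lambda)=|r|\le\eta n$.

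\emph{Step 2: transfer.} Take the rule of Lemma \ref{l:local} for $F_2$ with accuracy $\eta$. The summand of \eqref{e:dual}, evaluated at its output, is itself a local rule. By Step 1 and Lemma \ref{l:mean}, its tree mean is at most $2\eta$. Now run the rule on the standard sequence. By Lemma \ref{l:mean}, w.h.p.
\[
\sum_{v\in V_i}\big(r_v+\Lambda(r_v-2)_+\big)\le3\eta M\qquad\text{for all }i .
\]
Thus $S_1=\{r>\delta/4\}$ has at most $12\eta M/\delta$ elements in each position, and $S_2=\{r>3\}$ has at most $3\eta M/\Lambda$. Also $r\le B'$ everywhere. By Theorem \ref{th:spread}, w.h.p.\ every $x\in K$ satisfies
\[
\ip{r}{x}\le\tfrac\delta4|x|+3x(S_1)+B'x(S_2)\le\tfrac{3\delta}4|x| .
\]
Since $\gamma\ge A^\top\lambda+\delta\one-r$, we conclude that $\ip{\gamma}{x}\ge\ip{\lambda}{Ax}+\frac\delta4|x|\ge\frac\delta4|x|$. So decoding succeeds.
\end{proof}

\begin{lemma}\label{l:upper}
For each $\theta\in(0,1)$ there is $C_\theta$ with the following property. Let $\delta>0$ and $\xb+2\delta<\epsilon\le1$. Every standard sequence has $P_{GC}(\epsilon)\to1$. If $C_\theta L^{-\theta}\le2\delta$ for all but finitely many of its terms, then also $P_{SC}(\epsilon)\to1$.
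\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:upper}]
Choose $1<p<p^*<q$ with $(p-1)/(q-1)=\theta$. Take $C_p$ from Theorem \ref{th:spread}, and define $B\ge1$ and $\tau$ by
\[
C_pB^{1-p}=\frac\delta2,\qquad \tau=\frac{B^{1-q}}4=\frac14\Big(\frac{\delta}{2C_p}\Big)^{1/\theta}\le\frac\delta8 .
\]
The large constant $\Lambda$ is fixed in Step 3.

\emph{Step 1: in the base ensemble, $\Pr[\min F_1\le-3\tau n]$ does not tend to $0$.} Since $\epsilon-2\delta>\xb$, Lemma \ref{l:noise} shows that $\Pr_\epsilon[m\le-\delta]$ does not tend to $0$. On this event, take $y\in K$ with $|y|=n$ and $\ip{\gamma}{y}\le-\delta n$. By Theorem \ref{th:spread}, we may assume that $\sum_vy_v^p\le C_pn$. The vector $y'=\min(y,B)$ is in $K$ by (K1), and
\[
|y-y'|\le B^{1-p}C_pn=\frac{\delta n}2,\qquad \tau\sum_v(y'_v)^q\le\tau B^{q-p}C_pn=\frac{\delta n}8 .
\]
Hence $F_1(y')\le-3\delta n/8\le-3\tau n$.

\emph{Step 2: transfer.} Let $x$ be the output of the rule of Lemma \ref{l:local} for $F_1$ with accuracy $\tau$. Let $\mu_1,\mu_2,\mu_3$ be the tree means of $\gamma_vx_v$, of $x_v^q$, and of the inner sum in \eqref{e:primal}. Step 1 and Lemma \ref{l:mean} force
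\[
\mu_1+\tau\mu_2+\Lambda\mu_3\le-2\tau .
\]
So $\mu_1\le-\tau(2+\mu_2)$. Also $\mu_3\le B/\Lambda$, because $\mu_1\ge-B$. Put $D=1+\mu_2\ge1$ and run the rule on the standard sequence. By Lemma \ref{l:mean}, w.h.p.
\begin{equation}\label{e:three}
\sum_{v\in V_i}\gamma_vx_v\le-\tau DM\ \text{ for all }i,\qquad \|x\|_q\le D^{1/q}\le D,\qquad |a(x)|\le\frac{2Bn}\Lambda .
\end{equation}
As $\max a(x)\le B$, the last bound gives $\|a(x)\|_q\le B(2/\Lambda)^{1/q}$. We assume \eqref{e:three} from now on.

\emph{Step 3: the ring fails.} By \eqref{e:I}, there is a constant $C'$, depending on $q$, such that $d_vd_cn^\beta I(a)\le C'n\|a\|_q$ for all $a$. Fix $\Lambda$ so that $C'B(2/\Lambda)^{1/q}\le\tau/20$. Theorem \ref{th:repair}(a) gives $z$ with $x+z\in K$ and $|z|\le\tau n/20$. Then $\ip{\gamma}{x+z}<0$.

\emph{Step 4: every derived code fails.} Assume $L\ge C''/\tau$, where $C''$ is a large constant depending on $\theta$. This condition has the form $C_\theta L^{-\theta}\le2\delta$. Fix $i$, and let $\rho(v)\in[0,L]$ be the cyclic distance from $i$ to the position of $v$. Put
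\[
\phi_v=\big(2\rho(v)/L-1\big)_+,\qquad \tilde x_v=\phi_vx_v .
\]
The values of $\phi$ at the $\ell$ positions sum to at least $L/2\ge\ell/5$. So \eqref{e:three} gives $\ip{\gamma}{\tilde x}\le-\tau Dn/5$.

We have $0\le\phi\le1$, and $\phi$ varies by at most $2d_v/L$ on the neighbors of a check. Therefore $a_c(\tilde x)\le a_c(x)+\frac{2d_v}{L}x(N(c))$. Since $\sum_cx(N(c))^q\le d_c^q\sum_vx_v^q$, it follows that
\[
\|a(\tilde x)\|_q\le\|a(x)\|_q+2d_vd_cD/L .
\]
Let $U=V\setminus W_i$ and $T=\lfloor L/(2d_v)\rfloor-2\ge0$. A check with $a_c(\tilde x)>0$ has a neighbor with $\rho>L/2$. Variables within distance $2T+1$ of it have $\rho>L/2-(T+1)d_v\ge d_v$, and so lie in $U$. Theorem \ref{th:repair}(b) gives $z$, supported on $U$, with $\tilde x+z\in K$ and
\[
\frac{|z|}n\le\frac\tau{20}+\frac{2C'd_vd_cD}{L}+B(d_c-1)^{-T}.
\]
Here $B=(4\tau)^{-1/(q-1)}\le L^{1/(q-1)}$, so the last term is $O_q(1/L)$. For $C''$ large enough, each of the three terms is at most $\tau D/20$. Then $\tilde x+z$ has negative cost and vanishes on $W_i$, so $\zeta'_i$ fails.
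\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:conj}]
By (K4), $\xi_{GC}\le\xi_{SC}$. Together with Lemmas \ref{l:lower} and \ref{l:upper}, this proves parts 1 and 2, except for $\xb>0$. By Theorem \ref{th:spread} and H\"older's inequality, a base code w.h.p.\ has $x(S)\le C_p^{1/p}(|S|/n)^{1-1/p}|x|$ for all $x\in K$ and all $S$. If $\epsilon$ is small and $S$ is the set of errors, the factor in front of $|x|$ is w.h.p.\ below $1/2$. So $\xb>0$.

For part 3, let $Z$ count the pairs of variables at a given position that have the same neighbors. In the uniform ensemble,
\[
\E Z=\binom M2\Big(\frac{k-1}{M-1}\Big)^{d_v}=\Theta(M^{2-d_v}).
\]
Given that one pair is counted, any other pair is counted with probability $O(M^{-d_v})$. So $\E Z^2=O(\E Z)$, and $\Pr[Z>0]\ge(\E Z)^2/\E Z^2=\Omega(M^{2-d_v})$. A derived code has at least $L$ positions, and their counts are independent. If $L/M^{d_v-2}\not\to0$, then along a subsequence it contains such a pair with probability bounded away from $0$. The pair is a codeword of weight two, which causes failure with probability at least $\epsilon$. Hence $\xi_{SC}=0$.

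Finally, by (K3) any derived code fails when one of its positions is entirely in error. This has probability at least $1-(1-\epsilon^M)^L$. If $(\log L)/M$ is unbounded, this tends to $1$ along a subsequence for every $\epsilon>0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{th:tight}}\label{a:tight}
We plant a thin subgraph that runs around the ring. At a small noise level it carries a pseudocodeword of negative cost and mass $O(L)$. Trees attached to the subgraph make it cost $\Omega(M^\beta)$ to cut this pseudocodeword.

Throughout, $L\to\infty$ and $L=O(M^\beta)$, and we consider only large terms of the sequence. Put
\[
w=(4d_c)^4,\qquad \epsilon_1=\frac1{d_cw},
\]
and fix an integer $t$ with $2^{-t/12}<\epsilon_1/2$. Constants in this subsection may depend on $t$. We give a variable at position $i$ one socket of each type $(i,o)$, and a check at position $j$ exactly $k$ sockets of each type $(j-o,o)$.

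\begin{definition}\label{d:comb}(The comb $H$)\\
For $j\in\Z_\ell$ and $0\le h\le t$, place a block $Q_{j,h}$ of six variables $u_1,\dots,u_6$ at position $i=(j+h)(d_v-1)$. Give it the following checks, each listed by its neighbors.
\begin{enumerate}
\item At each position $i+o$ with $|o|<\hat d_v$: $\{u_1,u_2\}$, $\{u_3,u_4\}$ and $\{u_5,u_6\}$.
\item At position $i-\hat d_v$: $\{u_2,u_3\}$ and $\{u_4,u_5\}$.
\item At position $i+\hat d_v$: if $h=0$, the checks $\{u_1,u_1'\}$ and $\{u_2,u_6'\}$, where primes refer to $Q_{j+1,0}$. If $h>0$, the check $\{u_1,u_2\}$.
\item At position $i+\hat d_v$: if $h<t$, the checks $\{u_3,u_4,u_1''\}$ and $\{u_5,u_6,u_6''\}$, where double primes refer to $Q_{j,h+1}$. If $h=t$, the checks $\{u_3,u_4\}$ and $\{u_5,u_6\}$.
\end{enumerate}
The blocks $Q_{j,0},\dots,Q_{j,t}$ form the $j$th \emph{tooth}.
\end{definition}

Every variable socket of $H$ is used exactly once. In particular, the sockets of $u_1$ and $u_6$ toward position $i-\hat d_v$ are used by item 3 of $Q_{j-1,0}$ if $h=0$, and by item 4 of $Q_{j,h-1}$ otherwise. Each check uses at most two sockets of any type. In the cone of $H$, each block is constant, the blocks $Q_{j,0}$ share one value, and the value can at most double at each step along a tooth.

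\begin{definition}\label{d:trees}(The attached trees)\\
Attach a new variable, called a \emph{root}, to each unused socket of each check of $H$. Roots have depth $0$. For each variable of depth less than $T$, fill its $d_v-1$ unused sockets with new checks. Fill the other sockets of these checks with new variables of the next depth. The socket types determine all positions.
\end{definition}

This graph has $O(\ell b^T)$ nodes. It is invariant under rotation by $d_v-1$ positions, and the orbits of this rotation have length at least $\ell/(d_v-1)$. So each position holds $O(b^T)$ nodes. Choose $T$ as large as possible with at most $M/(2k)$ nodes at each position. Then
\begin{equation}\label{e:T}
(d_v-1)^T=\Omega(M^\beta).
\end{equation}
Add isolated nodes until each position has $M$ variables and $M/k$ checks. For each type, the numbers of unused variable sockets and unused check sockets are equal and at least $M/2$. Any matching of them completes the graph to a graph cover code. We call the edges of these matchings \emph{free}. Let $G^\circ$ be the completed graph with all variables and checks of $H$ deleted, and let $V^\circ$ be its set of variables.

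\begin{lemma}\label{l:girth}(A completion of large girth)\\
For some completion, $G^\circ$ has girth $\Omega(\log M)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:girth}]
Choose a completion that maximizes the girth $g$ of $G^\circ$ and, subject to this, has the fewest cycles of length $g$. Suppose that $2d_c^{g+1}<M/2$. The edges of $G^\circ$ that are not free form a forest, so some $g$-cycle contains a free edge $(v,c)$. At most $2d_c^{g+1}$ edges have an end at distance less than $g$ from $\{v,c\}$ in $G^\circ$. So some free edge $(v',c')$ of the same type has both ends at distance at least $g$. Replace these two edges by $(v,c')$ and $(v',c)$.

Consider a cycle through a new edge. Either it contains a path of old edges from $\{v,c\}$ to $\{v',c'\}$, or it contains both new edges and a path of old edges from $v$ to $c$. These paths have length at least $g$ and $g-1$ respectively, so the cycle is longer than $g$. We have destroyed a $g$-cycle and created no cycle of length at most $g$, which is a contradiction.
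\end{proof}

Let $\zeta$ be this completion. For a pseudocodeword $x$ of $\zeta$, write $X=x(V^\circ)$, and let $X_0$ be the mass of $x$ on the roots. By the check constraints, the mass in the attached trees grows by a factor of at least $d_v-1$ from each depth to the next. So \eqref{e:T} gives
\begin{equation}\label{e:roots}
X_0=O(M^{-\beta}X).
\end{equation}

The next lemma adapts the method of \cite{KV06,ADS}. A version with slack for graphs of large girth appears in \cite{KDHVB}.

\begin{lemma}\label{l:outside}(Cost outside the comb)\\
If $\epsilon\le\epsilon_1$, then w.h.p.\ every pseudocodeword $x$ of $\zeta$ has $\sum_{v\in V^\circ}\gamma_vx_v\ge X/3$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:outside}]
Take $s=\Theta(\log M)$ with $4s$ smaller than the girth of $G^\circ$. For an edge $(v,c)$ and $1\le j\le s$, put $Z_j(v,c)=0$ if $c$ is a check of $H$. Otherwise put
\[
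Z_1(v,c)=\max_{u\in N(c)\setminus\{v\}}\one[\gamma_u=-1],\qquad
Z_{j+1}(v,c)=\max_{u\in N(c)\setminus\{v\}}\ \sum_{c'\in N(u)\setminus\{c\}}Z_j(u,c').
\]
A check outside $H$ has all its neighbors in $V^\circ$. So by the girth bound, the terms of each inner sum are independent.

Let $e_j$ be the maximum of $\E\,w^{Z_j}$ over all edges. Then $e_1\le1+d_c\epsilon w\le2$ and $e_{j+1}\le d_ce_j^{d_v-1}$, so $d_ce_{j+1}\le(d_ce_j)^{d_v-1}$. With $N_s=(d_v-1)^{s-1}$, Markov's inequality gives
\[
\Pr[Z_s\ge N_s/4]\le(2d_c)^{N_s}w^{-N_s/4}=2^{-N_s}.
\]
Here $N_s=M^{\Omega(1)}$, and there are $M^{O(1)}$ edges. So w.h.p.\ $Z_s<N_s/4$ on all edges. Assume this, and let $x\in K$.

At each check $c$, the restriction of $x$ to $N(c)$ is a nonnegative combination of binary vectors of weight two \cite[Lemma A.5]{BGU}. That is, $x_v=\sum_{u\in N(c)\setminus\{v\}}y_c(u,v)$ with $y_c$ symmetric and nonnegative. Define a walk on the edges $(v,c)$ with $x_v>0$ as follows. From $(v,c)$, choose $u$ with probability $y_c(u,v)/x_v$, choose $c'\in N(u)\setminus\{c\}$ uniformly, and move to $(u,c')$. By the symmetry of $y_c$, the measure that gives mass $x_v$ to each edge $(v,c)$ is stationary.

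Start a walk $(v_0,c_0),\dots,(v_s,c_s)$ from this measure. Let $S$ be the set of errors in $V^\circ$. The walks with $v_s\in S$ have mass $d_vx(S)$, and they are of two kinds.
\begin{enumerate}
\item None of $c_0,\dots,c_{s-1}$ is in $H$. Then $v_0\in V^\circ$. By induction on the length, the probability of such a walk from a given first edge is at most $Z_s(v_0,c_0)/N_s<1/4$. These walks have mass at most $d_vX/4$.
\item Some $c_j$ with $j<s$ is in $H$. For the last such $j$, the variable $v_{j+1}$ is a root. By stationarity, these walks have mass at most $sd_vX_0$.
\end{enumerate}
By \eqref{e:roots}, $x(S)\le X/4+sX_0\le X/3$ for large $M$. The cost on $V^\circ$ is $X-2x(S)\ge X/3$.
\end{proof}

Let $g_{j,h}$ be the sum of $\gamma$ over $Q_{j,h}$, and define
\[
Y_j=\min_{0\le s\le t}\ \sum_{h=0}^s2^hg_{j,h},\qquad f(\epsilon)=\E\,Y_j .
\]
The $Y_j$ are independent, identically distributed and bounded. The function $f$ is a polynomial, it is nonincreasing on $[0,1]$, and $f(0)=6$. We always have $Y_j\le6$. If the last two blocks of the tooth are entirely in error, then $Y_j\le-6\cdot2^t$. So $f(\epsilon)\le6-6\cdot2^t\epsilon^{12}$. Hence $f$ is strictly decreasing on $[0,1]$ and has a root $\epsilon_0\in(0,2^{-t/12}]$.

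\begin{lemma}\label{l:ringfails}(The graph cover code fails above $\epsilon_0$)\\
If $\epsilon>\epsilon_0$, then decoding of $\zeta$ fails w.h.p.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:ringfails}]
Let $s_j$ attain the minimum in $Y_j$. Set $x=2^h$ on $Q_{j,h}$ for $h\le s_j$, and $x=0$ elsewhere. Each check of Definition \ref{d:comb} is satisfied, and no other check meets the support of $x$. The cost of $x$ is $\sum_jY_j$, which is w.h.p.\ negative because $f(\epsilon)<0$.
\end{proof}

\begin{lemma}\label{l:inside}(Cost on the comb after a cut)\\
Let $Y^*=\max_{1\le j\le\ell}|Y_1+\dots+Y_j|$. If a pseudocodeword $x$ of $\zeta$ vanishes on some window $W_i$, then
\[
\sum_{v\notin V^\circ}\gamma_vx_v\ge-O\big((1+Y^*)X_0\big).
\]
If moreover $X_0=0$, then $x$ vanishes on $H$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{l:inside}]
Let $D_j$ be the mass of $x$ on the roots attached to checks adjacent to the $j$th tooth. A check is adjacent to at most two teeth, so $\sum_jD_j\le2X_0$. Let $y_{j,h}$ be the value of $x$ at the variable $u_1$ of $Q_{j,h}$. By items 1 and 2 of Definition \ref{d:comb}, any two values in that block differ by at most $D_j$. Items 3 and 4 then give
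\[
|y_{j+1,0}-y_{j,0}|\le D_j,\qquad y_{j,h+1}\le2y_{j,h}+3D_j .
\]
The blocks $Q_{j,0}$ advance in steps of $d_v-1$ positions, so one of them lies in $W_i$. Hence $y_{j,0}\le2X_0$ for all $j$. These bounds prove the last claim.

Put $y'_{j,0}=y_{j,0}$ and $y'_{j,h+1}=\min(y_{j,h+1},2y'_{j,h})$. By induction, $0\le y_{j,h}-y'_{j,h}\le3(2^h-1)D_j$. The numbers $2^{-h}y'_{j,h}$ are nonnegative and nonincreasing in $h$. So $(y'_{j,h})_h$ is a nonnegative combination of the vectors $(2^h\one[h\le s])_h$, with total weight $y_{j,0}$. Therefore the $j$th tooth has cost at least $y_{j,0}Y_j-O(D_j)$. Finally, summation by parts gives
\[
\Big|\sum_{j=1}^\ell y_{j,0}Y_j\Big|\le Y^*\Big(y_{\ell,0}+\sum_{j<\ell}|y_{j+1,0}-y_{j,0}|\Big)\le4Y^*X_0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:tight}]
Lemma \ref{l:ringfails} gives $\xi_{GC}\le\epsilon_0$. Let $\epsilon=\epsilon_0+\delta\le\epsilon_1$ with $\delta>0$ fixed. Then $|f(\epsilon)|=O(\delta)$. By Kolmogorov's maximal inequality, w.h.p.\ $1+Y^*=O(\delta L)$. Combine Lemmas \ref{l:outside} and \ref{l:inside} with \eqref{e:roots}. W.h.p., every nonzero pseudocodeword that vanishes on a window has $X>0$ and
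\[
\ip{\gamma}{x}\ge\Big(\frac13-\frac{C\delta L}{M^\beta}\Big)X ,
\]
where $C$ does not depend on $\delta$. So $P_{SC}(\epsilon)\to0$ if $3C\delta<\sigma$. Take the least admissible $t$ and $\delta=\min\big(\epsilon_1/2,\sigma/(4C)\big)$. This proves the first claim.

Now let $\sigma=\infty$. For every fixed admissible $t$, we have shown that $P_{SC}(\epsilon_1)\to0$ and $P_{GC}(2^{1-t/12})\to1$. Both limits persist if $t$ tends to infinity slowly enough along the sequence. Then $\xi_{GC}=0$ and $\xi_{SC}\ge\epsilon_1$.
\end{proof}

\subsection{Proof of Lemma \ref{l:random}}\label{a:random}
We work with three models, each made of independent uniform matchings between sets of at least $M$ sockets.
\begin{enumerate}
\item The configuration model for the base ensemble, with $M=n$. It is simple with probability bounded away from zero \cite{Wor}, and is uniform when conditioned on being simple. So it suffices to prove (T) and (E1) in this model.
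\item The uniform graph cover ensemble.
\item The quotient $\bar G$ of the time-invariant ensemble. This is the multigraph with variables $[M]$, checks $[M/k]$ and edges $(u,\pi_o(u))$. We regard it as a single position.
\end{enumerate}

\begin{proof}[\bf Proof of (T)]
Let $Z$ count the variables at a given position whose ball is not a tree. Choose $j=2d_v$ variables from this position independently and uniformly, and reveal their balls in turn. Only $O_t(1)$ edges are revealed. Given the past, the next exploration starts at or runs into a node already seen with probability $O_t(1/M)$. If it does neither, its ball is a tree. Hence $\E(Z/M)^j=O_t(M^{-j})$, and $\Pr[Z>\sqrt M]=O_t(M^{-d_v})$.

A union bound over the positions proves (T) in all three models. A time-invariant code is a covering graph of $\bar G$. So if the ball around $u$ in $\bar G$ is a tree, the ball around each $(i,u)$ is a tree as well.
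\end{proof}

\begin{proof}[\bf Proof of (E1) and (E2)]
Fix $S$ with $s=|S|\le M/(2d_c)$, and reveal its $d_vs$ edges in turn. In each model, an edge lands on a check already reached with conditional probability at most $d_cs/(M-s)\le2d_cs/M$. Therefore
\[
\Pr[\col(S)\ge r]\le2^{d_vs}(2d_cs/M)^r .
\]
Consider a fixed collection of at most $RM$ variables. The expected number of its $s$-subsets with more than $\kappa s$ collisions is at most
\[
u_s=\big(C(s/M)^{\kappa-1}\big)^s,\qquad C=eR\,2^{d_v}(2d_c)^\kappa .
\]
For $s+1\le\alpha M$ we have $u_{s+1}/u_s\le C(e\alpha)^{\kappa-1}$, which is at most $1/2$ if $\alpha$ is small. Then $\sum_{1\le s\le\alpha M}u_s\le2u_1\to0$. This proves (E1), and also the same statement for $\bar G$.

For the uniform ensemble, take $\kappa=\kappa_0$ and fix an interval of at most $R$ positions. A single variable has no collisions. A pair that violates (E2) has at least $d_v$ collisions, and the expected number of such pairs is $O_R(M^{2-d_v})$. Larger sets contribute at most $2u_3=O_R(M^{-3(\kappa_0-1)})$, and $3(\kappa_0-1)=(3d_v-7)/2\ge d_v-2$. Summing over the $\ell=o(M^{d_v-2})$ starting positions proves (E2).

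For the time-invariant ensemble, apply the statement for $\bar G$ with $\kappa=\kappa_0>1$. Given $S$ with $|S|\le\alpha M$, let $S_j$ be the set of $u\in[M]$ such that $(i,u)\in S$ for at least $j$ values of $i$. If a check of $\bar G$ is adjacent to $S_j$, then at least $j$ of its lifts are in $N(S)$. Hence
\[
|N(S)|\ge\sum_{j\ge1}|N_{\bar G}(S_j)|\ge(d_v-\kappa_0)\sum_{j\ge1}|S_j|=(d_v-\kappa_0)|S| .\qedhere
\]
\end{proof}

\end{document}
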